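\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Heat kernel on a metric cone]{A short proof of the heat kernel
estimate on a metric cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=(0,\infty)_r\times Y$ be the metric cone over a closed Riemannian
manifold $Y$, and let $\LL_V=-\Delta_g+V_0(y)r^{-2}$ be a subcritical
Schr\"odinger operator on $X$. We give a short proof of the theorem of Huang
and Zhang on the heat kernel of $\LL_V$. Up to an explicit factor, the kernel
is determined by its values on the compact slice $r=1$, where the metric and
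the potential are smooth. On this slice an energy inequality and the interior
estimate for parabolic equations suffice. No parametrix, wave equation or
spectral asymptotics are used, and the Gaussian factor $e^{-d^2/ct}$ is
obtained for every $c>4$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and a closed Riemannian manifold $(Y,h)$ of dimension $n-1$. The
cone over $Y$ is $X=(0,\infty)_r\times Y$, with metric $g=dr^2+r^2h$ and volume
element $dg=r^{n-1}dr\,dy$. The distance between two of its points, measured in
the completed cone, is given by
\begin{equation}\label{dist}
d^2\big((r,y),(s,y')\big)=r^2+s^2-2rs\cos\delta,\qquad
\delta=\min\{d_h(y,y'),\pi\},
\end{equation}
where $d_h$ is the distance of $Y$; see \cite[\S3.6.2]{BBI}. The heat kernel of
the Laplacian $\Delta_g$ was computed by separation of variables in
\cite{Ch,CT}. Upper bounds for it are due to Li \cite{Li}, and lower bounds to
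Coulhon--Li \cite{CL}.

This note concerns the Friedrichs extension, from $\CC_c^\infty(X)$, of
\begin{equation}\label{LV}
\LL_V=-\Delta_g+V=-\partial_r^2-\frac{n-1}{r}\partial_r
+\frac{-\Delta_h+V_0(y)}{r^2}.
\end{equation}
Here $V=V_0(y)r^{-2}$, the function $V_0\in\CC^\infty(Y)$ is real, and
\[
A=-\Delta_h+V_0+(n-2)^2/4
\]
is assumed to be strictly positive on $L^2(Y)$. On $\R^n$, heat kernel bounds
for inverse-square potentials were found by Liskevich--Sobol \cite{LS} and
Milman--Semenov \cite{MS}; see Ishige--Kabeya--Ouhabaz \cite{IKO} for more
general radial potentials. The case of an arbitrary cone was settled by
Huang--Zhang \cite{HZ}. Our purpose is to give a simpler proof of their theorem,
which we state with a slightly more precise conclusion.

\begin{theorem}\label{thm}
Let $\{\varphi_k\}_{k\ge0}$ be an orthonormal basis of $L^2(Y)$ with
$A\varphi_k=\lambda_k\varphi_k$ and $0<\lambda_0\le\lambda_1\le\cdots$. Put
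$\mu_k=\sqrt{\lambda_k}$ and $\sigma=\frac{n-2}2-\mu_0$. For all $t>0$ and
$(r,y),(s,y')\in X$,
\begin{equation}\label{rep}
e^{-t\LL_V}(r,y;s,y')=\frac{e^{-\frac{r^2+s^2}{4t}}}{2t}(rs)^{-\frac{n-2}2}
\sum_{k\ge0}\varphi_k(y)\overline{\varphi_k(y')}\,
I_{\mu_k}\Big(\frac{rs}{2t}\Big),
\end{equation}
where $I_\mu$ is the modified Bessel function of the first kind. Moreover, with
$d=d((r,y),(s,y'))$ and a constant $C=C(Y,h,V_0)$,
\begin{equation}\label{sharp}
\big|e^{-t\LL_V}(r,y;s,y')\big|\le C\Big[\min\Big\{1,\frac{rs}{2t}\Big\}\Big]^{-\sigma}
t^{-\frac n2}\Big(1+\frac{d^2}{t}\Big)^{\frac n2}e^{-\frac{d^2}{4t}}.
\end{equation}
In particular, for every $c>4$ there is a constant $C_c$ such that
\begin{equation}\label{main}
\big|e^{-t\LL_V}(r,y;s,y')\big|\le C_c\Big[\min\Big\{1,\frac{rs}{2t}\Big\}\Big]^{-\sigma}
t^{-\frac n2}e^{-\frac{d^2}{ct}}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{HZ} consists of \eqref{rep} and of \eqref{main} for some
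$c>0$. The Euclidean heat kernel shows that the number $4$ in \eqref{sharp}
cannot be lowered.
\end{remark}

\begin{remark}
In \cite{HZ} the series in \eqref{rep} is estimated directly. For $rs\geq2t$
this is done with an integral representation of $I_\mu$, finite propagation
speed and the Hadamard parametrix on $Y$, and a dyadic case analysis. Weyl's law
and eigenfunction bounds are used to sum the series. We instead read \eqref{rep}
in the opposite direction. It implies
\begin{equation}\label{reduce}
e^{-t\LL_V}(r,y;s,y')=(rs)^{-\frac n2}e^{-\frac{(r-s)^2}{4t}}\,
e^{-\frac{t}{rs}\LL_V}(1,y;1,y').
\end{equation}
The difficult range $rs\ge2t$ is therefore a question about \emph{short times
and points of the compact slice} $\{1\}\times Y$, and the singularity of $V$
affects it only through the inequality $\LL_V\ge0$. The range $rs\le2t$ reduces
to $rs=2t$ by monotonicity. In particular we need no weighted Sobolev or Harnack
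inequality at the singular point, as in the ground state approach of
\cite{MS,IKO}.
\end{remark}

\begin{remark}
We have not found this reduction in the literature on $\LL_V$, but the tools are
classical. Formula \eqref{rep} comes from the Cheeger--Taylor calculus
\cite{CT}, and the splitting at $rs=2t$ is that of \cite{HZ}. The exponential
weights of Section \ref{sec:large} go back to Gaffney \cite{Ga} and Davies
\cite{Da}; see \cite[Theorem 3.3]{CS} for nonnegative Schr\"odinger operators.
Combining them with a mean value inequality is a standard way to prove Gaussian
bounds; see \cite{LY} and \cite[Chapter 15]{Gr}. Apart from elliptic regularity,
the only estimate that we quote is the interior bound for parabolic equations in
a Euclidean cylinder, Lemma \ref{lem:int}.
\end{remark}

\section{Construction of the kernel}

Here we identify the form domain of $\LL_V$ and prove \eqref{rep}. The
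contribution of an eigenspace to \eqref{rep} does not depend on its orthonormal
basis, so we take the $\varphi_k$, and all other functions, to be real. We write
$\|\cdot\|$ for the norm of $L^2(X)$.

Let $Q(u,v)=\int_X(\nabla u\cdot\nabla v+Vuv)\,dg$. If $u\in\CC_c^\infty(X)$ and
$\tilde u=r^{(n-2)/2}u$, an integration by parts in $r$ gives
\[
Q(u,u)=\int_0^\infty\Big(\|\partial_r\tilde u\|_{L^2(Y)}^2
+r^{-2}\langle A\tilde u,\tilde u\rangle_{L^2(Y)}\Big)\,r\,dr
\ge\lambda_0\|u/r\|^2 .
\]
Since $V_0$ is bounded, $Q(u,u)$ is comparable to $\|\nabla u\|^2+\|u/r\|^2$.
The form domain of $\LL_V$ is therefore
\[
\DD=\{u\in L^2(X):\ |\nabla u|\in L^2(X),\ u/r\in L^2(X)\}.
\]
Indeed, any $u\in\DD$ is approximated by test functions if we cut it off near
$r=0$ and $r=\infty$, using cutoffs with gradient $O(1/r)$, and then mollify.
Thus $Q\geq0$ on $\DD$, and $\DD$ is preserved by multiplication by bounded
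Lipschitz functions. A function $u\in\DD$ is in the domain of $\LL_V$ as soon as
the distribution $(-\Delta_g+V)u$ is in $L^2(X)$.

The operators $\LL_V^ie^{-t\LL_V}\LL_V^j$ are bounded on $L^2(X)$ for $t>0$. By
interior elliptic regularity, $e^{-t\LL_V}f$ is smooth on $(0,\infty)\times X$
for $f\in L^2(X)$, and $e^{-t\LL_V}$ has a smooth symmetric kernel $H(t,x,x')$.
It satisfies $H(t,x,\cdot)\in L^2(X)$ and
\begin{equation}\label{semi}
H(2t,x,x')=\int_XH(t,x,w)H(t,x',w)\,dg(w).
\end{equation}

We use two classical facts about the Bessel function $J_\mu$, $\mu>0$. The
Hankel transform
\[
(\HH_\mu a)(\rho)=\int_0^\infty(r\rho)^{-\frac{n-2}2}J_\mu(r\rho)a(r)\,r^{n-1}dr
\]
is a unitary involution of $L^2(r^{n-1}dr)$ \cite[Chapter 8, \S8]{Ta}, and
Weber's integral \cite[\S13.31\,(1)]{Wa} states that
\begin{align*}
K_\mu(t,r,s)&:=(rs)^{-\frac{n-2}2}\int_0^\infty
e^{-t\rho^2}J_\mu(r\rho)J_\mu(s\rho)\,\rho\,d\rho\\
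&\phantom{:}=\frac{e^{-\frac{r^2+s^2}{4t}}}{2t}(rs)^{-\frac{n-2}2}
I_\mu\Big(\frac{rs}{2t}\Big),
\end{align*}
where
\begin{equation}\label{series}
I_\mu(z)=\sum_{j\ge0}\frac{(z/2)^{\mu+2j}}{j!\,\Gamma(\mu+j+1)} .
\end{equation}
Given $k$ and $a\in\CC_c^\infty(0,\infty)$, put $\mu=\mu_k$ and
\begin{align*}
u(t,r,y)&=\varphi_k(y)\,\HH_\mu\big(e^{-t\rho^2}\HH_\mu a\big)(r)\\
&=\varphi_k(y)\int_0^\infty K_\mu(t,r,s)a(s)\,s^{n-1}ds .
\end{align*}
The first expression shows that $u\in\CC([0,\infty);L^2)\cap\CC^1((0,\infty);L^2)$
and $u(0)=a\varphi_k$. With Bessel's equation it also gives
$\partial_tu=(\Delta_g-V)u$. The second shows that, for $t>0$, the function
$|\nabla u|+|u|/r$ is $O(r^{\mu-n/2})$ as $r\to0$ and decays rapidly as
$r\to\infty$. Since $\mu>0$, we have $u(t)\in\DD$. Hence $u(t)$ is in the domain
of $\LL_V$, and $u(t)=e^{-t\LL_V}(a\varphi_k)$ by uniqueness for the abstract
Cauchy problem. As $a$ is arbitrary,
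\[
\int_YH(t,r,y;s,y')\varphi_k(y')\,dy'=K_{\mu_k}(t,r,s)\,\varphi_k(y).
\]
So, for fixed $t,r,s$, the continuous kernel $H(t,r,\cdot\,;s,\cdot)$ on
$Y\times Y$ defines an operator that is diagonal in the basis $\{\varphi_k\}$,
with positive eigenvalues $K_{\mu_k}(t,r,s)$. By Mercer's theorem such a kernel
is the sum of its eigenfunction expansion, which converges absolutely and
uniformly. This is \eqref{rep}.

\section{The proof of the upper bound}

From now on $C$ denotes constants depending only on $(Y,h)$ and $V_0$. Define
\[
F(z,y,y')=z^{-\frac{n-2}2}\sum_{k\ge0}\varphi_k(y)\varphi_k(y')I_{\mu_k}(z),
\qquad z>0.
\]
Formula \eqref{rep} reads
\begin{equation}\label{HF}
H(t,r,y;s,y')=(2t)^{-\frac n2}e^{-\frac{r^2+s^2}{4t}}F\Big(\frac{rs}{2t},y,y'\Big).
\end{equation}
Taking $r=s=1$ and $t=1/(2z)$, we recover $F$ from the heat kernel on the slice
$\Sigma=\{1\}\times Y$:
\begin{equation}\label{FH}
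F(z,y,y')=z^{-\frac n2}e^{z}H\Big(\frac1{2z},1,y;1,y'\Big).
\end{equation}
Together these two identities give \eqref{reduce}. We will use \eqref{FH} to
prove the following lemma.

\begin{lemma}\label{lem:key}
Let $y,y'\in Y$, and let $\delta$ be as in \eqref{dist}.

$\bullet$ If $0<z\le1$, then
\begin{equation}\label{small}
|F(z,y,y')|\le Cz^{-\sigma}.
\end{equation}

$\bullet$ If $z\ge1$, then
\begin{equation}\label{large}
|F(z,y,y')|\le C\big(1+z(1-\cos\delta)\big)^{\frac n2}e^{z\cos\delta}.
\end{equation}
\end{lemma}

Let us first deduce the theorem. With $z=rs/(2t)$, formula \eqref{dist} gives
\[
\frac{d^2}{4t}=\frac{r^2+s^2}{4t}-z\cos\delta\ \ge\ z(1-\cos\delta),
\]
and \eqref{HF} becomes
\[
H(t,r,y;s,y')=(2t)^{-\frac n2}e^{-\frac{d^2}{4t}}\,e^{-z\cos\delta}F(z,y,y').
\]
By Lemma \ref{lem:key}, $e^{-z\cos\delta}|F|$ is at most $Cz^{-\sigma}$ for
$z\le1$, and at most $C(1+d^2/t)^{n/2}$ for $z\ge1$. This proves \eqref{sharp}.
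Estimate \eqref{main} follows because
$\sup_{b\ge0}(1+b)^{n/2}e^{-b/4+b/c}<\infty$ when $c>4$.

\subsection{The proof of \eqref{small}}
The series \eqref{series} has positive coefficients, so for $0<z\le1$
\[
0<I_{\mu_k}(z)\le z^{\mu_k}I_{\mu_k}(1)\le z^{\mu_0}I_{\mu_k}(1).
\]
By the Cauchy--Schwarz inequality,
\[
|F(z,y,y')|\le z^{-\sigma}\sum_{k\ge0}|\varphi_k(y)\varphi_k(y')|I_{\mu_k}(1)
\le z^{-\sigma}\sqrt{F(1,y,y)F(1,y',y')}.
\]
By \eqref{FH}, $F(1,y,y)=e\,H(\frac12,1,y;1,y)$. This is a continuous function
on the compact manifold $Y$, so it is bounded, and \eqref{small} follows.

\subsection{The proof of \eqref{large}}\label{sec:large}
We need the local boundedness of solutions of parabolic equations. The following
is a special case of \cite[Theorem 2]{AS}; see also \cite[Chapter VI]{Lie}.

\begin{lemma}\label{lem:int}
Let $U=(-1,0)_\tau\times\{\xi\in\R^n:|\xi|<1\}$, and let
$v\in\CC^\infty(\overline U)$ solve
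\[
\partial_\tau v=\sum_{i,j}\partial_i(a_{ij}\partial_jv)+\sum_jb_j\partial_jv+qv .
\]
Assume that the coefficients are smooth, that $(a_{ij})$ is symmetric with
eigenvalues in $[\Lambda^{-1},\Lambda]$, and that $|b_j|,|q|\le\Lambda$. Then
$|v(0,0)|\le C(n,\Lambda)\|v\|_{L^2(U)}$.
\end{lemma}

Let $\alpha\ge0$, and let $\psi$ be a bounded Lipschitz function on $X$ with
$|\nabla\psi|\le\alpha$. For $f\in L^2(X)$ put $u(t)=e^{-t\LL_V}f$. The argument
has three steps.

\medskip
{\bf Step 1:} a weighted energy inequality. For $t>0$ the functions $u$,
$e^\psi u$ and $e^{2\psi}u$ belong to $\DD$, and
\[
\nabla u\cdot\nabla(e^{2\psi}u)=|\nabla(e^\psi u)|^2-|\nabla\psi|^2e^{2\psi}u^2 .
\]
Since $Q\ge0$,
\begin{align*}
\frac12\frac{d}{dt}\|e^\psi u\|^2=-Q(u,e^{2\psi}u)
&=-Q(e^\psi u,e^\psi u)+\big\||\nabla\psi|e^\psi u\big\|^2\\
&\le\alpha^2\|e^\psi u\|^2 .
\end{align*}
Therefore
\begin{equation}\label{energy}
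\|e^\psi u(t)\|\le e^{\alpha^2t}\|e^\psi f\|,\qquad t\geq0.
\end{equation}

\medskip
{\bf Step 2:} a pointwise bound on $\Sigma$. As $\Sigma$ is compact, there is
$\epsilon\in(0,\frac12]$ such that each closed ball $\overline B(x,\epsilon)$,
$x\in\Sigma$, lies in a normal coordinate chart centered at $x$. On these balls
$g_{ij}$, $g^{ij}$, their first derivatives and $V$ are bounded uniformly in
$x$. For $x\in\Sigma$ and $0<t\le1$ set
\[
R=\frac{\epsilon\sqrt t}{1+\alpha\sqrt t},\qquad\text{so that}\quad
R\le\epsilon,\quad R^2<t,\quad\alpha R\le1 .
\]
The function $v(\tau,\xi)=u(t+R^2\tau,\exp_x(R\xi))$ solves an equation as in
Lemma \ref{lem:int}, with
\[
a_{ij}=g^{ij},\qquad b_j=R\sum_ig^{ij}\partial_i\log\sqrt{\det g},\qquad q=-R^2V,
\]
all evaluated at $R\xi$. The constant $\Lambda$ can thus be chosen independently
of $x$ and $R$, and the lemma gives
\[
|u(t,x)|\le CR^{-\frac n2}\sup_{t-R^2\le t'\le t}\|u(t')\|_{L^2(B(x,R))}.
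\]
On $B(x,R)$ we have $|\psi-\psi(x)|\le\alpha R\le1$. Hence, by \eqref{energy},
\[
e^{\psi(x)}\Big|\int_XH(t,x,w)f(w)\,dg(w)\Big|=e^{\psi(x)}|u(t,x)|
\le CR^{-\frac n2}e^{\alpha^2t}\|e^\psi f\|.
\]
This holds for every $f\in L^2(X)$, so by duality
\begin{equation}\label{weighted}
\big\|e^{\psi(x)-\psi}H(t,x,\cdot)\big\|
\le Ct^{-\frac n4}(1+\alpha\sqrt t)^{\frac n2}e^{\alpha^2t},
\qquad x\in\Sigma,\quad0<t\le1 .
\end{equation}
The constant does not depend on $\psi$ or $\alpha$.

\medskip
{\bf Step 3:} the choice of the weight. Let $z\geq1$, $x=(1,y)$, $x'=(1,y')$ and
$D=d(x,x')$, so that $D^2=2(1-\cos\delta)$. Take
\[
t=\frac1{4z},\qquad\alpha=zD,\qquad\psi=\alpha\min\{d(\cdot,x'),D\}.
\]
Then $\psi$ is bounded, $|\nabla\psi|\le\alpha$, and $\psi(x)-\psi(x')=\alpha D$.
We apply the Cauchy--Schwarz inequality in \eqref{semi}, and then use
\eqref{weighted} with $\psi$ at $x$ and with $-\psi$ at $x'$:
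\begin{align*}
e^{\alpha D}|H(2t,x,x')|
&\le\big\|e^{\psi(x)-\psi}H(t,x,\cdot)\big\|\,
\big\|e^{\psi-\psi(x')}H(t,x',\cdot)\big\|\\
&\le Ct^{-\frac n2}(1+\alpha^2t)^{\frac n2}e^{2\alpha^2t}.
\end{align*}
Here $2\alpha^2t=z(1-\cos\delta)$ and $\alpha D=2z(1-\cos\delta)$, and so
\[
\Big|H\Big(\frac1{2z},1,y;1,y'\Big)\Big|
\le Cz^{\frac n2}\big(1+z(1-\cos\delta)\big)^{\frac n2}e^{-z(1-\cos\delta)} .
\]
Inserting this in \eqref{FH} gives \eqref{large}. Lemma \ref{lem:key} and
Theorem \ref{thm} are proved.\qed

\begin{thebibliography}{99}

\bibitem{AS} D. G. Aronson and J. Serrin, \emph{Local behavior of solutions of
quasilinear parabolic equations}, Arch. Rational Mech. Anal. \textbf{25} (1967),
81--122.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A Course in Metric
Geometry}, Amer. Math. Soc., 2001.

\bibitem{Ch} J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces},
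J. Differential Geom. \textbf{18} (1983), 575--657.

\bibitem{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of waves by
conical singularities. I}, Comm. Pure Appl. Math. \textbf{35} (1982), 275--331.

\bibitem{CL} T. Coulhon and H.-Q. Li, \emph{Estimations inf\'erieures du noyau de
la chaleur sur les vari\'et\'es coniques et transform\'ee de Riesz}, Arch. Math.
\textbf{83} (2004), 229--242.

\bibitem{CS} T. Coulhon and A. Sikora, \emph{Gaussian heat kernel upper bounds
via the Phragm\'en--Lindel\"of theorem}, Proc. London Math. Soc. \textbf{96}
(2008), 507--544.

\bibitem{Da} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on
heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{Ga} M. P. Gaffney, \emph{The conservation property of the heat equation
on Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{12} (1959), 1--11.

\bibitem{Gr} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, Amer.
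Math. Soc. and International Press, 2009.

\bibitem{HZ} X. Huang and J. Zhang, \emph{Heat kernel estimate in a conical
singular space}, J. Geom. Anal. \textbf{33} (2023); arXiv:2205.06447.

\bibitem{IKO} K. Ishige, Y. Kabeya and E. M. Ouhabaz, \emph{The heat kernel of a
Schr\"odinger operator with inverse square potential}, Proc. London Math. Soc.
\textbf{115} (2017), 381--410.

\bibitem{Li} H.-Q. Li, \emph{Estimations du noyau de la chaleur sur les
vari\'et\'es coniques et ses applications}, Bull. Sci. Math. \textbf{124} (2000),
365--384.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential
Equations}, World Scientific, 1996.

\bibitem{LS} V. Liskevich and Z. Sobol, \emph{Estimates of integral kernels for
semigroups associated with second-order elliptic operators with singular
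coefficients}, Potential Anal. \textbf{18} (2003), 359--390.

\bibitem{MS} P. D. Milman and Yu. A. Semenov, \emph{Global heat kernel bounds via
desingularizing weights}, J. Funct. Anal. \textbf{212} (2004), 373--398.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations II}, Springer,
1996.

\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
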